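\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,enumitem,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vi}{vi}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sdp}{sdp}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title{Treedepth Inapproximability at the\\ Square-Root-Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Neuen, and Soko{\l}owski proved that approximating treedepth within a factor of $1.0003$ is \textsf{NP}-hard. Bonnet recently extended this to every constant factor.

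We study a much weaker task: deciding whether an $n$-vertex graph has treedepth at most $n/r$ or at least $n-n/r$. We show that it turns from hard to easy at
\[ r=\sqrt{\log n}\,/\,(\log\log n)^{\Theta(1)}. \]
It is \textsf{NP}-hard for every constant $r>2$. For $r=\sqrt{\log n}/(\log\log n)^8$ it has no quasi-polynomial-time algorithm unless $\textsf{NP}\subseteq\textsf{SUBEXP}$, and neither does approximating treedepth within this factor. On the other hand, it is solvable in polynomial time for some $r=O(\sqrt{\log n/\log\log n})$. The lower bounds come from an elementary graph construction that amplifies a constant gap for \textsc{Uniform Sparsest Cut}.
\end{abstract}

\section{Introduction}

An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which one end of each edge of $G$ is an ancestor of the other. The treedepth $\td(G)$ is the smallest height of such a forest, counted in vertices. It bounds treewidth and pathwidth from above: $\tw(G)\leq\pw(G)<\td(G)$. Treedepth is a basic tool in the theory of sparse graphs~\cite{NO12}, and it supports dynamic programming in polynomial space~\cite{PW18}.

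Computing treedepth is \textsf{NP}-hard~\cite{Pothen,Rankings}, but $\td(G)\leq k$ can be tested in time $2^{O(k^2)}n$ on $n$-vertex graphs~\cite{RRSS}. In polynomial time, Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} achieve the ratio $O(\tw(G)\log^{3/2}\tw(G))$, and Anand~\cite{Anand} achieves $O(\log n)$. For treewidth, Feige, Hajiaghayi, and Lee~\cite{FHL} obtain $O(\sqrt{\log\tw(G)})$.

On the hardness side, Bonnet, Neuen, and Soko{\l}owski~\cite{BNS} excluded the ratio $1.0003$ for treedepth, assuming $\textsf{P}\neq\textsf{NP}$. For treewidth and pathwidth, all constant ratios had been excluded under the Small Set Expansion Hypothesis~\cite{WAPL}. Very recently, Bonnet~\cite{Bonnet} showed that every constant ratio is \textsf{NP}-hard for all three parameters, even on cubic bipartite graphs. His proof builds on OpenAI's hardness result for \textsc{Uniform Sparsest Cut}~\cite{OpenAI}.

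\subparagraph{Our Results.}
We give a reduction with an arbitrary gap and an almost optimal blow-up in size. Its negative instances have nearly the largest treedepth, and even treewidth, that a graph of their order can have.

\begin{theorem}\label{thm:main}
Given a $3$-CNF formula $\varphi$ of size $N$ and an integer $r\geq2$, one can construct in time $N^{O(r^2\log^{14}r)}$ a graph $G$, say on $n$ vertices, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\td(G)\leq n/r$;
\item if $\varphi$ is unsatisfiable, then $\td(G)>\tw(G)\geq n-n/r$.
\end{itemize}
\end{theorem}

For a function $r=r(n)$, let \textsc{$r$-Gap Treedepth} be the problem of distinguishing $n$-vertex graphs of treedepth at most $n/r$ from those of treedepth at least $n-n/r$. (Only large $n$, with $r(n)>2$, matter.)

\begin{theorem}\label{thm:np}
\textsc{$r$-Gap Treedepth} is \textsf{NP}-hard for every constant $r>2$. For $r=(\log n)^{1/2-\varepsilon}$ with $0<\varepsilon<1/2$, no quasi-polynomial-time algorithm solves it or $r$-approximates \textsc{Treedepth}, unless all of \textsf{NP} is solvable in quasi-polynomial time.
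\end{theorem}

Thus, even if an elimination forest of height $n/100$ is promised, finding one of height $99n/100$ is \textsf{NP}-hard. Under a stronger assumption, the loss of $(\log n)^\varepsilon$ shrinks to a power of $\log\log n$. Write $\textsf{SUBEXP}=\bigcap_{\theta>0}\textsf{DTIME}(2^{N^\theta})$.\footnote{The assumption $\textsf{NP}\not\subseteq\textsf{SUBEXP}$ is much weaker than the Exponential Time Hypothesis. The recently announced $2^{o(N)}$-time algorithms for \textsc{3-SAT}, discussed in~\cite{AfterETH}, do not contradict it.}

\begin{theorem}\label{thm:loglog}
Let $r=\sqrt{\log n}/(\log\log n)^8$. Unless $\textsf{NP}\subseteq\textsf{SUBEXP}$, no quasi-polynomial-time algorithm solves \textsc{$r$-Gap Treedepth} or $r$-approximates \textsc{Treedepth}.
\end{theorem}

Both theorems also hold for treewidth and pathwidth, with the same proofs. In view of~\cite{FHL}, one might expect the gap problem to stay hard up to $r=\Omega(\sqrt{\log n})$. It does not: some power of $\log\log n$ must be lost.

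\begin{theorem}\label{thm:alg}
There is a constant $C$ such that \textsc{$r$-Gap Treedepth} is solvable in polynomial time for $r=C\sqrt{\log n/\log\log n}$.
\end{theorem}

This locates the threshold of the gap problem up to the exponent of $\log\log n$. We do not determine that exponent. We also do not obtain \textsf{NP}-hardness for growing $r$, since the reduction is then superpolynomial.

The only hardness result that we import is the one of~\cite{OpenAI}, in the form given by Bonnet~\cite{Bonnet} and for a single value of its parameter. We turn it into a tiny gap for the expansion of a set system, the quantity studied in~\cite{CDM}. Section~\ref{sec:graph} converts set systems into graphs, and Section~\ref{sec:hard} iterates this conversion. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

Several ideas have precedents. Our positive instances are modeled on the tribes function~\cite{BL}. The analysis of negative instances is inspired by Talagrand's induction on coordinates~\cite{Talagrand}. Constant gaps of a similarly extremal kind were obtained for bicliques, under strengthenings of the Unique Games Conjecture, in~\cite{BK,Manurangsi}. The algorithm adapts the chaining argument of Arora, Rao, and Vazirani~\cite{ARV} and Lee~\cite{Lee}, phrased with expected maxima as in~\cite{BS}.

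\section{Preliminaries}

Graphs are simple and undirected unless stated otherwise, and $\log$ is binary. We write $t_+=\max(t,0)$. Expectations and norms $\|f\|_p=(\Ex|f|^p)^{1/p}$ on a finite set refer to the uniform distribution.

The \emph{vertex integrity} $\vi(G)$ is the minimum, over $Z\subseteq V(G)$, of $|Z|$ plus the largest order of a component of $G-Z$. Placing $Z$ on a path and each component on its own path below it shows that $\td(G)\leq\vi(G)$.

An $n$-vertex graph is \emph{$\delta$-joined} if there is an edge between any two disjoint sets of at least $\delta n$ vertices each.

\begin{observation}\label{obs:joined}
If an $n$-vertex graph $G$ is $\delta$-joined, then $\tw(G)>(1-3\delta)n-1$. Otherwise, $\td(G)\leq(1-\delta)n$.
\end{observation}
\begin{proof}
Let $G$ be $\delta$-joined. Any two connected sets of size at least $\delta n$ intersect or are adjacent. By the Helly property of subtrees, every tree-decomposition has a bag $Z$ meeting all such sets. The components of $G-Z$ then have fewer than $\delta n$ vertices each. If they had at least $3\delta n$ vertices in total, we could split them into two groups of size at least $\delta n$, a contradiction. So $|Z|>(1-3\delta)n$.

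If $G$ is not $\delta$-joined, take two disjoint nonadjacent sets of size $\lceil\delta n\rceil$. Deleting all other vertices shows that $\vi(G)\leq n-\lceil\delta n\rceil$.
\end{proof}

A \emph{set system} $H=(V,\cE)$ consists of a finite set $V$ of \emph{points} and a nonempty finite multiset $\cE$ of nonempty subsets of $V$, its \emph{members}. For $S\subseteq V$, put
\[ \mu(S)=|S|/|V|\qquad\text{and}\qquad \nu(S)=\Pr_{e\in\cE}[e\cap S\neq\emptyset]. \]
For $p\geq1$, we call $H$ \emph{$(\kappa,p)$-expanding} if $\nu(S)\geq\kappa\,\mu(S)^{1/p}$ for all $S\subseteq V$.

The product of $H$ and $H'=(V',\cE')$ has point set $V\times V'$ and members $e\times e'$ for $(e,e')\in\cE\times\cE'$. In the $K$-th power $H^K$ we have $\mu(S^K)=\mu(S)^K$ and $\nu(S^K)=\nu(S)^K$.

\begin{lemma}\label{lem:product}
Let $H$ be $(\kappa,p)$-expanding. Then $\Ex_{e}\max_{x\in e}f(x)\geq\kappa\|f\|_p$ for every $f\colon V\to\mathbb{R}_{\geq0}$. Moreover, $H^K$ is $(\kappa^K,p)$-expanding.
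\end{lemma}
\begin{proof}
By the triangle inequality for $\|\cdot\|_p$,
\[ \Ex_e\max_{x\in e}f(x)=\int_0^\infty\nu(\{f>t\})\,dt\geq\kappa\int_0^\infty\|\mathbf{1}_{f>t}\|_p\,dt\geq\kappa\|f\|_p. \]
Now let $H'$ be $(\kappa',p)$-expanding and let $S\subseteq V\times V'$. Put $S_x=\{y:(x,y)\in S\}$ and $f(x)=\mu(S_x)^{1/p}$. For fixed $e$ and random $e'$, the set $e\times e'$ meets $S$ with probability at least $\max_{x\in e}\nu(S_x)\geq\kappa'\max_{x\in e}f(x)$. Hence $\nu(S)\geq\kappa\kappa'\|f\|_p=\kappa\kappa'\mu(S)^{1/p}$. Induction on $K$ finishes the proof.
\end{proof}

\section{Treedepth and Expansion of Set Systems}\label{sec:graph}

Let $H=(V,\cE)$ be a set system. Let $\cE^+$ be the multiset of all sets $e\cup\{x\}$ with $(e,x)\in\cE\times V$. For positive integers $M$ and $k$, we define a graph $G(H,M,k)$ with vertex set $V^M\times(\cE^+)^k$. A vertex
\[ u=(x_1,\dots,x_M;\,e_1,\dots,e_k) \]
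thus consists of $M$ points and $k$ sets. Write
\[ P(u)=\{x_1,\dots,x_M\}\qquad\text{and}\qquad C(u)=P(u)\cup e_1\cup\dots\cup e_k. \]
Distinct vertices $u,v$ are adjacent if $P(u)\subseteq C(v)$ and $P(v)\subseteq C(u)$.

A single poorly expanding set in $H$ lets us break this graph into tiny pieces.

\begin{lemma}\label{lem:yes}
Let $G=G(H,M,k)$ have $n$ vertices. For every $S\subseteq V$,
\[ \vi(G)/n\leq k\bigl(\mu(S)+\nu(S)\bigr)+\exp(-M\mu(S))+M/|V|. \]
\end{lemma}
\begin{proof}
Delete every vertex one of whose $k$ sets meets $S$, and every vertex with no point in $S$. The first two terms bound the fraction of deleted vertices. Each remaining vertex $u$ satisfies $C(u)\cap S=P(u)\cap S\neq\emptyset$. So if two remaining vertices $u,v$ are adjacent, then $P(u)\cap S=P(v)\cap S$. All vertices of a component therefore share a point. A given point lies in $P(u)$ for at most $nM/|V|$ vertices $u$.
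\end{proof}

Conversely, if $H$ expands well, then about $\sqrt M$ sets per vertex make the graph joined. This square root is the source of the exponent $1/2$ in our results.

\begin{lemma}\label{lem:no}
Let $0<\delta<1$, $\lambda\geq1/M$, and $k>\lambda^{-1}\log(2/\delta^2)$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $H$ is $(100\lambda\sqrt M,2)$-expanding, and
\item $\nu(S)>2\lambda$ whenever $\mu(S)>\delta^2/(100M)$.
\end{enumerate}
Then $G(H,M,k)$ is $\delta$-joined.
\end{lemma}
\begin{proof}
Taking $S=V$ in (i) gives $\lambda\leq1/100$. Let $A$ and $B$ be disjoint sets, each containing at least a $\delta$ fraction of the vertices. We build adjacent vertices $u\in A$ and $v\in B$ by fixing their coordinates one after another.

At any moment, let $a$ be the fraction of completions of $u$ that lie in $A$. Let $b$ be the fraction of completions of $v$ that lie in $B$. Fixing the next point of $u$ to be $x\in V$ multiplies $a$ by some factor $f_u(x)$. Fixing its next set to be $e\in\cE^+$ multiplies $a$ by some factor $g_u(e)$. Define $f_v$ and $g_v$ likewise. These functions are nonnegative and have mean $1$.

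We use three kinds of moves. The \emph{gain} of a move is the factor by which it multiplies $ab$.
\begin{itemize}
\item A \emph{set move} fixes the next set of $u$ or the next set of $v$.
\item A \emph{covering move for $u$} fixes the next point of $u$ to be $x$ and the next set of $v$ to be $e$, where $x\in e$. Its gain is $f_u(x)g_v(e)$. Covering moves for $v$ are symmetric.
\item A \emph{common move} fixes the next points of both $u$ and $v$ to be the same $x$. Its gain is $f_u(x)f_v(x)$.
\end{itemize}
Call a position \emph{stable} if $ab\geq\delta^2/2$, both vertices have an unfixed set, and no set move has gain greater than $1+\lambda$. Put $\hat f_u=\min(f_u,4)$ and $\hat f_v=\min(f_v,4)$.

\begin{claim}\label{cl:cover}
Consider a stable position in which $u$ has an unfixed point. Some covering move for $u$ has gain at least $1-5\lambda$. If none has gain at least $1+10\lambda$, then
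\[ \Ex\hat f_u\geq1-\frac1{50M}\qquad\text{and}\qquad\|(\hat f_u-1)_+\|_2^2\leq\frac1{40M}. \]
The same holds for $v$.
\end{claim}
\begin{proofofclaim}
The function $1+\lambda-g_v$ is nonnegative and has mean $\lambda$. By Markov's inequality, $g_v<1/2$ on at most a $2\lambda$ fraction of $\cE^+$. Let $S=\{x:f_u(x)>4\}$. If $\nu(S)>2\lambda$, then some $e\in\cE^+$ with $g_v(e)\geq1/2$ meets $S$. This gives a covering move of gain at least $2$, and we are done.

Otherwise $\mu(S)\leq\delta^2/(100M)$ by (ii). Since $f_u\leq1/a\leq2/\delta^2$, the mean $m$ of $\hat f_u$ satisfies
\[ 1\geq m\geq1-\frac1{50M}\geq1-\lambda. \]
Let $t(e)=\max_{x\in e}\hat f_u(x)$. For $e\in\cE$, convexity of the maximum gives
\[ \Ex_x\,t(e\cup\{x\})\geq\max(m,t(e))\geq m+(t(e)-1)_+. \]
Set $\sigma=\|(\hat f_u-1)_+\|_2$. By (i) and Lemma~\ref{lem:product}, the mean of $t$ on $\cE^+$ is at least $m+100\lambda\sqrt M\sigma$. As $0\leq t\leq4$, we also have $g_vt\geq t-4(1+\lambda-g_v)$ pointwise. Hence the best covering move has gain at least
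\[ \Ex_{e\in\cE^+}\,g_v(e)t(e)\geq1-5\lambda+100\lambda\sqrt M\sigma. \]
If this is less than $1+10\lambda$, then $\sigma^2\leq0.15^2/M\leq1/(40M)$.
\end{proofofclaim}

\begin{claim}\label{cl:common}
Consider a stable position in which both vertices have an unfixed point. If no covering move has gain at least $1+10\lambda$, then some common move has gain at least $1-1/(2M)$.
\end{claim}
\begin{proofofclaim}
Write $\max_x\hat f_u(x)\hat f_v(x)=1-\varepsilon$. We may assume $\varepsilon>0$. Put $y=\hat f_u-1$ and $z=\hat f_v-1$. We first check that, at every point,
\[ y+z\leq y_+^2+z_+^2-\varepsilon/4. \]
If $y,z\leq0$, then $y+z\leq(1+y)(1+z)-1\leq-\varepsilon$. If $y>0$, then $1+y\leq4$ yields
\[ 1+z\leq\frac{1-\varepsilon}{1+y}\leq1-y+y^2-\varepsilon/4. \]
The case $z>0$ is symmetric. Averaging over the points and applying Claim~\ref{cl:cover}, we get
\[ \varepsilon\leq4\Bigl(\frac2{40M}+\frac2{50M}\Bigr)<\frac1{2M}.\qedhere \]
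\end{proofofclaim}

Until all points of $u$ and $v$ are fixed, we apply the first applicable rule from this list.
\begin{enumerate}
\item Make a set move of gain greater than $1+\lambda$.
\item If one vertex has fewer fixed points than the other, make a covering move for it of gain at least $1-5\lambda$.
\item Make a covering move of gain at least $1+10\lambda$.
\item Make a common move of gain at least $1-1/(2M)$.
\end{enumerate}
By the two claims, we can proceed as long as $ab\geq\delta^2/2$ and both vertices have an unfixed set. Rules 3 and 2 are used alternately, starting with Rule 3, and $(1+10\lambda)(1-5\lambda)\geq(1+\lambda)^2$. Rule 4 is used at most $M$ times. So whenever $j$ sets have been fixed in total,
\[ 1\geq ab\geq\delta^2(1+\lambda)^j\Bigl(1-\frac1{2M}\Bigr)^M\geq\frac{\delta^2}{2}\cdot2^{\lambda j}. \]
Thus $ab\geq\delta^2/2$ and $j<k$ hold after every move, and the process never gets stuck.

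At the end $a,b>0$, so the remaining sets can be fixed to obtain $u\in A$ and $v\in B$. Each point of $u$ was fixed by a common move or a covering move, and hence lies in $C(v)$. Symmetrically, $P(v)\subseteq C(u)$. So $u$ and $v$ are adjacent.
\end{proof}

\section{Hardness Proofs}\label{sec:hard}

Let $\varphi$ be a $3$-CNF formula and let $r\geq2$ be an integer. An \emph{$r$-instance for $\varphi$} is a graph $G$ on $n\geq4r$ vertices such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\vi(G)\leq n/r$;
\item if $\varphi$ is unsatisfiable, then $G$ is $\frac1{4r}$-joined.
\end{itemize}
We first build $r$-instances for constant $r$, and then show how to increase $r$. Our starting point is the following result.

\begin{theorem}[OpenAI~\cite{OpenAI}, as stated by Bonnet~{\cite[Lemma 3]{Bonnet}}]\label{thm:usc}
Let $\eta=1/40000$. For every integer $h\geq1$ there are an integer $W$ and a polynomial-time reduction with the following property. It maps a $3$-CNF formula $\varphi$ to a graph $J$ on a set $U$ of at least two vertices, with nonnegative rational edge weights of total at most $W$, such that:
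\begin{itemize}
\item if $\varphi$ is satisfiable, then some cut of weight at most $1$ has at least $\eta|U|$ vertices on each side;
\item otherwise, every cut $(S,U\setminus S)$ has weight at least $h|S|(|U|-|S|)/|U|^2$.
\end{itemize}
\end{theorem}

We translate this into a statement about set systems. The Cartesian power and its lexicographic cut in the next proof follow~\cite{Bonnet}.

\begin{lemma}\label{lem:seed}
There are constants $0<\alpha\leq\beta<1$ and $0<\kappa<1$ with $\beta<\kappa\sqrt\alpha$, and a polynomial-time reduction from a $3$-CNF formula $\varphi$ to a set system $H=(V,\cE)$ with $|V|\geq2/\alpha$, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then some $S\subseteq V$ has $\alpha\leq\mu(S)\leq\beta$ and $\nu(S)\leq\beta$;
\item otherwise, $H$ is $(\kappa,2)$-expanding.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:usc} with $h=640/\eta$. Replace each edge of weight $w$ by $\lceil w|U|^2\rceil$ parallel edges. Then add loops until there are exactly $(W+1)|U|^2$ edges. Put $\zeta=2/(W+1)$. In the satisfiable case, the promised cut $(S_*,U\setminus S_*)$ contains at most a $\zeta$ fraction of the edges. In the unsatisfiable case, a cut with a $q$ fraction of the vertices on one side contains at least an $(h\zeta/2)q(1-q)$ fraction of them.

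Choose a constant $d\geq2$ so large that $\xi:=\zeta/(2d\eta)$ satisfies $\xi\leq1/1000$ and $(1-\eta)^d\leq\xi/4$. We sample a \emph{random edge} on $U^{2d}$ as follows. Pick a uniform coordinate, and place there the two ends of a uniform edge of $J$. In every other coordinate, give both tuples the same uniform entry, independently. Let $\mu_0$ be the uniform distribution on $U^{2d}$, and let $\mu_1$ be the distribution of a random end of a random edge. Let $\cut(S)$ be the probability that a random edge has one end in $S$ and the other outside.

If $\varphi$ is unsatisfiable, the Efron--Stein inequality gives, for every $S\subseteq U^{2d}$,
\begin{equation}\label{eq:cut}
\cut(S)\geq\frac{h\zeta}{4d}\,\mu_0(S)(1-\mu_0(S))=320\,\xi\,\mu_0(S)(1-\mu_0(S)).
\end{equation}

The points of $H$ are copies of the tuples in $U^{2d}$, with multiplicities proportional to $\frac34\mu_0+\frac14\mu_1$. A member of $H$ is the whole set with probability $1/3$, a uniform singleton with probability $1/2$, and a random edge with probability $1/6$. Here a member includes all copies of its tuples. These distributions can be represented by multisets of polynomial size. As $\nu$ does not change when a set is closed under taking copies, it suffices to consider nonempty sets $S\subseteq U^{2d}$. A random edge meets $S$ with probability $\mu_1(S)+\cut(S)/2$, so
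\begin{equation}\label{eq:nu}
3\nu(S)=1+2\mu(S)+\cut(S)/4.
\end{equation}
Set $\alpha=1/2-\xi/4$, $\beta=(2+\xi)/3$, and $\kappa=2\sqrt2(1+3\xi)/3$. Then $|V|\geq16\geq2/\alpha$ and
\[ \kappa\sqrt\alpha/\beta\geq(1+3\xi)(1-\xi/2)^2>1. \]

Suppose that $\varphi$ is unsatisfiable. By \eqref{eq:nu},
\[ 3\nu(S)=2\sqrt{2\mu(S)}+\bigl(1-\sqrt{2\mu(S)}\bigr)^2+\cut(S)/4. \]
If $|\mu(S)-1/2|>1/8$, the middle term exceeds $1/100\geq10\xi$. Otherwise $1/6\leq\mu_0(S)\leq5/6$, and the last term is at least $10\xi$ by \eqref{eq:cut}. In both cases $3\nu(S)\geq(2\sqrt2+10\xi)\sqrt{\mu(S)}\geq3\kappa\sqrt{\mu(S)}$.

Suppose now that $\varphi$ is satisfiable. Associate with each tuple in $U^d$ the binary word recording which entries lie in $S_*$. Every word has probability at most $(1-\eta)^d\leq\xi/4$. So there is a word $\omega$ such that the set $T$ of tuples whose word is lexicographically at most $\omega$ has density within $\xi/4$ of $1/2$. Let $S$ consist of the pairs $(y,z)\in U^d\times U^d$ with exactly one of $y,z$ in $T$.

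Under $\mu_0$, and under $\mu_1$ conditioned on the chosen coordinate, one of $y,z$ is uniform and independent of the other. Hence $|\mu(S)-1/2|\leq\xi/4$. An edge in the $i$-th coordinate of one half can be cut by $S$ only if it is cut by $S_*$ and the first $i-1$ bits of that half agree with $\omega$. Therefore
\[ \cut(S)\leq\frac{2}{2d}\sum_{i\geq1}(1-\eta)^{i-1}\zeta=2\xi, \]
and \eqref{eq:nu} gives $\nu(S)\leq\beta$.
\end{proof}

\begin{lemma}\label{lem:constant}
For every fixed $r\geq2$, an $r$-instance for $\varphi$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Take $H$ from Lemma~\ref{lem:seed}. For a large constant $K$, depending on $r$, we output $G(H^K,M,k)$ with
\[ \delta=\frac1{4r},\quad M=\lceil\alpha^{-K}\ln(4r)\rceil,\quad\lambda=\frac{\delta\kappa^K}{100\sqrt M},\quad k=\lfloor\lambda^{-1}\log(2/\delta^2)\rfloor+1. \]
For large $K$ this graph has at least $4r$ vertices. Also $\lambda\geq1/M$, because $\kappa/\sqrt\alpha\geq\kappa\sqrt\alpha/\beta>1$.

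If $\varphi$ is unsatisfiable, then $H^K$ is $(\kappa^K,2)$-expanding by Lemma~\ref{lem:product}. In particular, $\mu(S)>\delta^2/(100M)$ implies $\nu(S)>10\lambda$. By Lemma~\ref{lem:no}, the graph is $\delta$-joined.

If $\varphi$ is satisfiable, apply Lemma~\ref{lem:yes} to $S^K$, with $S$ from Lemma~\ref{lem:seed}. The second term of the bound is at most $1/(4r)$. The first is at most $2k\beta^K=O_r\bigl((\beta/(\kappa\sqrt\alpha))^K\bigr)$, and the third is $O_r(2^{-K})$. For large $K$ the sum is at most $1/r$.
\end{proof}

The next lemma boosts the gap from polylogarithmic in $r$ to $r$.

\begin{lemma}\label{lem:boost}
For every $r\geq2$ there is an integer $s=O(\log^4r)$ such that an $n$-vertex $s$-instance for $\varphi$ can be turned into an $r$-instance for $\varphi$ in time $n^{O(r^2\log^5r)}$.
\end{lemma}
\begin{proof}
Let $c$ be a large absolute constant, and let $K$ be the least integer with $2^K\geq cr^2\log^3r$. Set
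\[ s=(8K)^4,\quad\delta=\frac1{4r},\quad M=K2^{K+1},\quad\lambda=\frac1{200\sqrt M},\quad k=2^{11}\lceil\sqrt M\rceil\lceil\log r\rceil. \]
Then $\lambda\geq1/M$ and $\lambda^{-1}\log(2/\delta^2)<k\leq M$.

Let $G$ be the given $s$-instance. Define a set system $H$ on $V(G)$ with $8Kn$ members: each closed neighborhood $N[v]$ is taken $8K-1$ times, and $V(G)$ is taken $n$ times. We output $G'=G(H^K,M,k)$. Since $8K\leq n$, the number of its vertices lies between $4r$ and $n^{4KM}=n^{O(r^2\log^5r)}$. It can be built in time polynomial in this number.

\begin{claim}
If $\varphi$ is unsatisfiable, then $G'$ is $\delta$-joined.
\end{claim}
\begin{proofofclaim}
Let $S\subseteq V(G)$ be nonempty. If $\mu(S)\leq1/s$, then $\nu(S)\geq1/(8K)\geq\mu(S)^{1/4}$. Otherwise, fewer than $n/s$ vertices lie outside $N[S]$, because $G$ is $(1/s)$-joined. Then $\nu(S)\geq1-1/s$. Thus $H$ is $(1-1/s,4)$-expanding, and $H^K$ is $(1/2,4)$-expanding by Lemma~\ref{lem:product}.

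This implies condition (i) of Lemma~\ref{lem:no}. For (ii), note that $M\geq r^2$. Hence a set $S$ of points of $H^K$ with $\mu(S)>\delta^2/(100M)$ satisfies
\[ \nu(S)>\tfrac12(1600M^2)^{-1/4}>2\lambda. \]
Lemma~\ref{lem:no} now applies.
\end{proofofclaim}

\begin{claim}
If $\varphi$ is satisfiable, then $\vi(G')\leq|V(G')|/r$.
\end{claim}
\begin{proofofclaim}
Let $Z$ witness that $\vi(G)\leq n/s$. Greedily choose a union $S$ of components of $G-Z$ with $1/2-1/s\leq\mu(S)\leq1/2$. As $N[S]\subseteq S\cup Z$,
\[ \nu(S)\leq\frac12+\frac1s+\frac1{8K}\leq\frac12+\frac1{4K}. \]
It follows that $2^{-K-1}\leq\mu(S^K)\leq2^{-K}$ and $\nu(S^K)\leq2^{1-K}$. By Lemma~\ref{lem:yes},
\[ \vi(G')/|V(G')|\leq3k2^{-K}+\exp(-K)+M/n^K. \]
The last two terms are at most $2^{-K}\leq1/(4r)$ each. The first term is
\[ O\bigl(\sqrt K\,2^{-K/2}\log r\bigr)=O\Bigl(\frac1r\sqrt{\frac{K}{c\log r}}\Bigr)=O\Bigl(\frac1r\sqrt{\frac{\log c}{c}}\Bigr), \]
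with implied constants independent of $c$. For large $c$, this is at most $1/(2r)$.
\end{proofofclaim}
Hence $G'$ is an $r$-instance for $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $r$ that an $r$-instance can be built in time $N^{c'r^2\log^{14}r}$, for a suitable constant $c'$ and all $N\geq2$. Let $r_0$ be a large absolute constant. Lemma~\ref{lem:constant} handles all $r\leq r_0$, once $c'$ is large enough.

For $r>r_0$, the integer $s$ from Lemma~\ref{lem:boost} is smaller than $r$. Build an $s$-instance by induction and apply that lemma. The exponent of $N$ in the total running time is
\[ c's^2\log^{14}s\cdot O(r^2\log^5r)=c'\cdot O\bigl(r^2\log^{13}r\,(\log\log r)^{14}\bigr). \]
The implied constant does not depend on $c'$ or $r_0$. So this exponent is at most $c'r^2\log^{14}r$ when $r_0$ is large.

Let $G$ be the resulting $r$-instance, on $n\geq4r$ vertices. If $\varphi$ is satisfiable, then $\td(G)\leq\vi(G)\leq n/r$. Otherwise, Observation~\ref{obs:joined} gives $\tw(G)>n-3n/(4r)-1\geq n-n/r$.
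\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:np} and~\ref{thm:loglog}]
Write $\rho(n)$ for the gap in the statement to be proved, and keep $r$ for the parameter of Theorem~\ref{thm:main}. Whenever $\rho(n)\leq r-1$, the two cases of Theorem~\ref{thm:main} are told apart by any algorithm for \textsc{$\rho$-Gap Treedepth}, and by any $\rho$-approximation. For constant $\rho$, this proves \textsf{NP}-hardness. In general, the graph satisfies $n\geq4r$ and
\[ \log n=O(r^2\log^{14}r\cdot\log N). \]

For $\rho(n)=(\log n)^{1/2-\varepsilon}$, take $r=\lceil\log N\rceil^{\lceil1/\varepsilon\rceil}$. Then $\log n=O(r^{2+\varepsilon}\log^{14}r)$, so $\rho(n)=o(r)$. Since $\log n$ is polylogarithmic in $N$, a quasi-polynomial-time algorithm would solve \textsc{3-SAT} in quasi-polynomial time.

For $\rho(n)=\sqrt{\log n}/(\log\log n)^8$, fix a rational $\theta>0$ and take $r=\lceil N^\theta\rceil$. Then $\log n=O_\theta(r^2\log^{15}r)$. As $\rho$ is eventually increasing, $\rho(n)=O_\theta(r/\sqrt{\log r})=o(r)$. An algorithm running in time $2^{O(\log^an)}$, with $a\geq1$, would thus solve \textsc{3-SAT} in time $2^{O(N^{3a\theta})}$. Since $\theta$ is arbitrary, $\textsf{NP}\subseteq\textsf{SUBEXP}$ would follow.
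\end{proof}

\section{An Algorithm Beyond the Threshold}\label{sec:alg}

We use a semidefinite relaxation of balanced vertex separators, in the spirit of~\cite{ARV,FHL}. For an $n$-vertex graph $G$, it assigns a vector $v_x$ and a number $w_x\geq0$ to each vertex $x$. The squared distances $D(x,y)=\|v_x-v_y\|^2$, in the Euclidean norm, must satisfy:
\begin{itemize}
\item $D\leq1$, and $D$ obeys the triangle inequality;
\item the average of $D$ over all $n^2$ ordered pairs is at least $3/8$;
\item $D(x,y)\leq w_x+w_y$ for every edge $xy$.
\end{itemize}
Let $\sdp(G)$ be the minimum of $\sum_xw_x$. For large $n$ the program is strictly feasible, and its value can be computed within additive error $1$ in polynomial time.

\begin{observation}\label{obs:sdp}
If $\td(G)\leq n/4$, then $\sdp(G)\leq\td(G)$.
\end{observation}
\begin{proof}
As $\tw(G)<\td(G)$, there is a set $Z$ of at most $\td(G)$ vertices whose deletion leaves components of order at most $n/2$. Some union $Y$ of components has $n/4\leq|Y|\leq n/2$. Assign one fixed unit vector to the vertices of $Y$ and the zero vector to all others, and let $w$ be the indicator of $Z$.
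\end{proof}

\begin{lemma}\label{lem:sdp}
Let $0<\delta\leq\exp(-16)$. If an $n$-vertex graph $G$ is $\delta$-joined and $\sdp(G)\leq2n/r$, then
\[ \lfloor r/2^{17}\rfloor\sqrt{\ln(1/\delta)}\leq8\sqrt{2\ln n}. \]
\end{lemma}
\begin{proof}
Fix an optimal solution. Call a vertex $x$ \emph{light} if $w_x\leq64/r$. At most $n/32$ vertices are not light. At least $n^2/4$ ordered pairs have $D\geq1/8$, so at least $n^2/8$ such pairs consist of light vertices.

For light $x$, let $B_j(x)$ be the ball of radius $j$ around $x$ in the subgraph induced by the light vertices. Every $y\in B_j(x)$ has $D(x,y)\leq128j/r$. For a standard Gaussian vector $g$, define
\[ F_j(x)=\max_{y\in B_j(x)}\langle g,v_y-v_x\rangle,\qquad m_j(x)=\Ex F_j(x)=\Ex\max_{y\in B_j(x)}\langle g,v_y\rangle. \]
Since $D\leq1$, we have $m_j(x)\leq\sqrt{2\ln n}$. Define $\sigma\geq1$ by $\delta=\exp(-16\sigma^2)$. For $j\leq r/2^{16}$, the function $g\mapsto F_j(x)$ is $(1/\sqrt{512})$-Lipschitz. By Gaussian concentration, each of the events
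\begin{equation}\label{eq:conc}
F_j(x)>m_j(x)+\sigma/4\qquad\text{and}\qquad F_j(x)<m_j(x)-\sigma/4
\end{equation}
then has probability at most $\delta$.

\begin{claim}
Let $j+2\leq r/2^{16}$. If at least $\delta n$ light vertices have $m_j\geq t$, then at least $\delta n$ light vertices have $m_{j+2}\geq t+\sigma/2$.
\end{claim}
\begin{proofofclaim}
Suppose not. Adjacent light vertices $x,y$ satisfy $m_{j+1}(y)\geq m_j(x)$, and also $m_{j+1}(x)\geq m_j(x)$. As $G$ is $\delta$-joined, fewer than $\delta n$ light vertices have $m_{j+1}<t$. Given $g$, call a light vertex $x$ \emph{typical} if
\[ F_{j+1}(x)\geq t-\sigma/4\qquad\text{and}\qquad F_{j+2}(x)<t+3\sigma/4. \]
By \eqref{eq:conc}, the expected number of light vertices that are not typical is at most $4\delta n$.

A pair with $D(x,y)\geq1/8$ satisfies $\langle g,v_x-v_y\rangle\geq\sigma$ with probability at least $\exp(-8\sigma^2)=\sqrt\delta$. So, for some $g$, this inequality holds for at least $(\sqrt\delta/8-8\delta)n^2>2\delta n^2$ ordered pairs of typical vertices.

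Rank the typical vertices by their projection $\langle g,v_x\rangle$. Fewer than $2\delta n^2$ pairs $(x,y)$ have $x$ among the top $\lceil\delta n\rceil-1$ or $y$ among the bottom $\lceil\delta n\rceil-1$. Hence the projections of the top $\lceil\delta n\rceil$ and the bottom $\lceil\delta n\rceil$ typical vertices are separated by at least $\sigma$. Some edge $xy$ goes from the top set to the bottom set. But then
\[ F_{j+2}(y)\geq\sigma+F_{j+1}(x)\geq t+3\sigma/4, \]
although $y$ is typical.
\end{proofofclaim}

Start from $m_0=0$ and apply the claim $i=\lfloor r/2^{17}\rfloor$ times. We obtain $i\sigma/2\leq\sqrt{2\ln n}$, which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $r=C\sqrt{\log n/\log\log n}$. We may assume that $n$ is large. If $\td(G)\leq n/r$, then $\sdp(G)\leq n/r$ by Observation~\ref{obs:sdp}.

If $\td(G)\geq n-n/r$, then $G$ is $(2/r)$-joined by Observation~\ref{obs:joined}. With $\delta=2/r$, the left side of the inequality in Lemma~\ref{lem:sdp} is $\Omega(C\sqrt{\log n})$. For a large constant $C$ that inequality fails, so $\sdp(G)>2n/r$. Computing $\sdp(G)$ within additive error $1$ therefore distinguishes the two cases.
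\end{proof}

\end{document}
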